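\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Sharp bounds and band-edge law for the inverse participation ratio\\
of the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For box disorder of width $W$, the joint distribution of energy and inverse
participation ratio (IPR) has an empty region near the band edge $E_B$, so far
described by few-site approximations. Its boundary is determined here for the
infinite chain, with an error smaller than every power of $1/W$. At large
disorder it has a closed form and lies strictly above the two-site curve. In
every dimension and for every $W>0$, the distribution of the IPR at fixed energy
is proved to concentrate on the boundary as the edge is approached. This gives
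$\langle I\rangle\sim C_d(E_B-|E|)^{d/2}$, the law predicted by Johri and Bhatt,
together with its exact constant.
\end{abstract}
\maketitle

{\it Introduction --}
Since the work of Anderson~\cite{And}, the band tails have been regarded as the
most strongly localized part of the spectrum of a disordered lattice. For bounded
disorder, however, Johri and Bhatt~\cite{JB} found that the eigenstates stop
shrinking before the edge is reached, and then grow again. We study this effect
on the infinite lattice $\mathbb Z^d$, with the Hamiltonian
\begin{equation}
(H\psi)_n=\varepsilon_n\psi_n-\sum_{|m-n|=1}\psi_m ,
\end{equation}
where the $\varepsilon_n$ are independent and uniform on $[-W/2,W/2]$. The band
is $|E|\le E_B=W/2+2d$. We consider $|E|\ge W/2$ and write
\begin{equation}
x=|E|-\frac W2,\qquad \lambda=E_B-|E|=2d-x,\qquad
I(\psi)=\frac{\sum_n\psi_n^4}{\left(\sum_n\psi_n^2\right)^2}.
\end{equation}
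Let $I_{\max}(E)$ be the supremum of the IPR $I$ over all real square-summable
eigenstates of energy $E$ and all allowed potentials.

Ujfalusi and Varga~\cite{UV} explained the empty region of the $(E,I)$ plane with
a two-site model, which they refined by a numerical treatment of three sites.
For $\sqrt{1+W^2/4}\le|E|\le W/2+1$ their boundary is
\begin{equation}
I_{\rm two}(x)=\frac{1+x^4}{(1+x^2)^2},
\label{two}
\end{equation}
and the two-site model has no states beyond $x=1$. Johri and Bhatt also solved
this model~\cite{JB2}. From a particle-in-a-box argument they predicted
$\langle I\rangle\propto\lambda^{d/2}$ at the edge~\cite{JB}. A related box
estimate was tested numerically in Ref.~\onlinecite{LMF}. On the rigorous side,
Lifshitz's picture of a spherical well~\cite{Lif} gives the sharp tail of the
integrated density of states~\cite{BK} and the lowest level of a large
box~\cite{SM}. For hard Bernoulli obstacles it also describes the ground state of
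the optimal well~\cite{DFSX}. These works do not treat the statistics of states at
a prescribed energy. To our knowledge, neither the true boundary nor the edge law
has been derived.

We prove three results. Result A gives the support of the IPR distribution of the
chain throughout $W/2\le|E|<E_B$. Result B is the edge law in every dimension.
Result C replaces Eq.~(\ref{two}) in $d\ge2$.

By particle-hole symmetry we may take $E<0$. Put
$\omega_n=\varepsilon_n+W/2\in[0,W]$ and $h=H+E_B=-\Delta+\omega$. Then
$h\psi=\lambda\psi$ reads
\begin{equation}
\sum_{|m-n|=1}\psi_m=q_n\psi_n,\qquad q_n=x+\omega_n\in[x,b],\qquad b=x+W .
\label{eig}
\end{equation}
The amplitudes $u=|\psi|$ therefore satisfy
\begin{equation}
\sum_{|m-n|=1}u_m\ge x\,u_n,\qquad\text{that is,}\qquad -\Delta u\le\lambda u .
\label{sub}
\end{equation}
This inequality forces a state to spread, and is the origin of the empty region.

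We use two standard facts about $G(m,n)=\langle e_m,(h-\zeta)^{-1}e_n\rangle$,
where $e_n$ is the unit vector at $n$ and ${\rm Im}\,\zeta>0$~\cite{AM,Stolz,AW}.
Constants $C,c>0$ may depend on $d$ and $W$.
\begin{itemize}
\item[(L1)] The average of $|G(m,n)|^{1/2}$ over $\omega_m,\omega_n$ alone is at
most $C$.
\item[(L2)] There is $\lambda_0>0$ such that
$\EE|G(m,n)|^{1/2}\le Ce^{-c|m-n|}$ for ${\rm Re}\,\zeta\in[0,\lambda_0]$. The
spectrum in this interval is almost surely pure point and simple~\cite{Simon}.
For $d=1$ this holds in the whole band.
\end{itemize}
Fix $\lambda\in(0,\lambda_0]$. By (L2) and monotone convergence,
$g=(h-\lambda)^{-1}e_0$ almost surely exists in $\ell^2$. By Fatou's lemma both
bounds persist at $\zeta=\lambda$. The vector $g$ is an eigenstate of energy
$\lambda$ for the potential in which $\omega_0$ is replaced by
\begin{equation}
\omega^*=\omega_0-1/g_0 .
\end{equation}
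Let $\cA$ be the event $0\le\omega^*\le W$. The spectral measure of $e_0$,
integrated over $\omega_0\in\mathbb R$, is Lebesgue measure, and its atoms occur
where $\omega^*(\lambda)=\omega_0$~\cite{SW}. Summing over normalized eigenstates,
we obtain for test functions $F$ supported at these energies
\begin{equation}
\EE\sum_k\psi^{(k)}(0)^2\,F\big(\lambda_k,I(\psi^{(k)})\big)
=\frac1W\int d\lambda\;\EE\big[1_{\cA}\,F(\lambda,I(g))\big].
\end{equation}
The left side defines the joint distribution $p(E,I)$ per site. The IPR at fixed
energy is thus distributed as $I(g)$ under $\PP_\lambda=\PP(\,\cdot\,|\cA)$, and
$\langle I\rangle$ denotes its mean. Below, $G_\Lambda$ is the resolvent at
$\lambda$ of the restriction $h_\Lambda$ of $h$ to a finite set $\Lambda$.

\medskip
{\it Models and results -- The infinite chain.}
Let $d=1$, $W\ge5$ and $0\le x<2$. Define $\kappa<1/4$, $\gamma$ and $\eta$ by
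\begin{equation}
\kappa+\kappa^{-1}=b,\qquad \gamma=\frac{\kappa^2}{1-\kappa^2},\qquad
\eta=\kappa^{1/(2\kappa)} .
\end{equation}
For a decay factor $0<\sigma\le1/4$, choose $r_\pm\ge\sigma$ with
$r_++r_-=\max(x,2\sigma)$ and set
\begin{equation}
z_0=1,\quad z_{\pm1}=r_\pm,\quad
z_{\pm(n+1)}=\max\{\sigma z_{\pm n},\;xz_{\pm n}-z_{\pm(n-1)}\}\quad(n\ge1).
\label{well}
\end{equation}
We call $z$, its translates and their positive multiples \emph{$\sigma$-well
states}. The outward ratios of consecutive amplitudes evolve by the nondecreasing
map $r\mapsto\max(\sigma,x-1/r)$. They drop by at least $2-x$ per step until they
reach $\sigma$. Hence $z$ is log-concave: it is a cosine arch joined to two
geometric tails. For $\sigma=\kappa$ it solves Eq.~(\ref{eig}), because
$q_0=\max(x,2\kappa)$ and every other $q_n$ has the form $\max(\kappa+1/r,x)$ with
$r\ge\kappa$. Let $I_*(x,\sigma)$ be the maximum of $I(z)$ over the single
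parameter $r_+$, and put $I_*=I_*(x,\kappa)$.

\medskip\noindent
{\bf Result A.} {\it For $d=1$, $W\ge5$ and $W/2\le|E|<E_B$,
\begin{equation}
I_*\le I_{\max}(E)\le(1+\eta)\,I_* .
\label{A}
\end{equation}
The support of the IPR distribution at energy $E$ contains all of $[0,I_*]$.}
\medskip

For the disorder $W=32$ used in Ref.~\onlinecite{UV}, $\eta<10^{-23}$. The lower
bound in (\ref{A}) has just been shown. We prove the rest in four steps.

(i) \emph{Weight of a tail.} Every $\ell^2$ solution of Eq.~(\ref{eig}) satisfies
\begin{equation}
\sum_{m>n}\psi_m^2\ge(\gamma-\eta/6)\,\psi_n^2 ,
\label{tail}
\end{equation}
and likewise to the left of $n$. To see this, take $n=0$ and $\psi_0=1$, and call
the left side $M$. Put $w_n=\kappa\psi_n-\psi_{n+1}$. When $\psi_n>0$, the bound
$q_n\le b$ gives $w_{n-1}\le\kappa w_n$. If all $\psi_n$ with $n\ge0$ are positive,
iteration gives $w_n\le0$. Then $\psi_n\ge\kappa^n$ and $M\ge\gamma$.

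Otherwise let $\psi_0,\dots,\psi_k>0\ge\psi_{k+1}$. Since $q_{k+1}\ge0$, we have
$\psi_{k+2}\le-\psi_k$. The weight beyond $k$ is therefore at least
$R^2=\psi_k^2+\psi_{k+1}^2$. For $n\le k$ we also have
$w_n\le\kappa^{k-n}w_k\le\kappa^{k-n}\sqrt{1+\kappa^2}\,R$, so
\begin{equation}
\psi_n=\kappa^n-\sum_{l=0}^{n-1}\kappa^{n-1-l}w_l\ge\kappa^n-\kappa^{k+1-n}\beta R,
\qquad \beta=\frac{\sqrt{1+\kappa^2}}{1-\kappa^2}<1.1 .
\end{equation}
Write $R=\kappa^k\xi$. The case $n=k$ gives $\xi\ge1/(1+\kappa\beta)>3/4$. Using
$\psi_n^2\ge2\kappa^n\psi_n-\kappa^{2n}$ for $1\le n\le k$, we get
\begin{equation}
M\ge\gamma+\kappa^{2k}\left(\xi^2-2k\kappa\beta\xi-\gamma\right).
\end{equation}
If $k\kappa\le1/4$ the bracket is positive, since $\gamma\le1/15$. If
$k\kappa>1/4$, then
\[
\gamma-M\le\kappa^{2k}(k^2\kappa^2\beta^2+\gamma)\le\eta\,(\beta^2/16+\gamma)\le\eta/6,
\]
because $k^2\kappa^{2k}$ decreases for $k\ge1$. This proves (\ref{tail}).

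(ii) \emph{Single-peaked sequences.} Call a positive $v\in\ell^2$
\emph{$\sigma$-admissible} if it is single-peaked, obeys (\ref{sub}), and has
$v_{n\pm1}\ge\sigma v_n$ for all $n$. For any site $m$, the two ratios
$v_{m\pm1}/v_m$ are at least $\sigma$ and their sum is at least $\max(x,2\sigma)$.
We may therefore choose $r_\pm\le v_{m\pm1}/v_m$. Successive outward ratios $r,r'$
of $v$ obey $r'\ge\max(\sigma,x-1/r)$. By induction, there is a $\sigma$-well state
$z$ such that
\begin{equation}
z_m=v_m,\qquad z_n/v_n\ \text{is nonincreasing away from }m .
\label{ratio}
\end{equation}

Put $p_n=v_n^2/\|v\|^2$ and $c_n=p_n(p_n-I(v))$. The $c_n$ sum to zero. They are
nonnegative on an interval and negative outside it. Hence there is an $m$ such that
$L_n=\sum_{l\le n}c_l$ is nonpositive for $n<m$ and nonnegative for $n\ge m$. Use
this $m$ in (\ref{ratio}) and set $t_n=z_n^2/p_n$. Summation by parts gives
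\[
\sum_n(p_n-I(v))z_n^2=\sum_nc_nt_n=\sum_nL_n(t_n-t_{n+1})\ge0 .
\]
By the Cauchy--Schwarz inequality, $\sum p_nz_n^2\le(I(v)\sum z_n^4)^{1/2}$.
Therefore
\begin{equation}
I(v)\le I(z)\le I_*(x,\sigma).
\label{single}
\end{equation}

We need one more bound. Normalize $v_0=\max v=1$ and take $m=0$ in (\ref{ratio}),
so that $z\le v$. Log-concavity gives $z_{2k}^2\le z_k^4$ and
$z_{2k-1}^2\le(z_{k-1}^4+z_k^4)/2$ for $k\ge1$, and the same on the left. Summing,
$\sum z_n^2\le2\sum z_n^4$. Thus
\begin{equation}
I_*(x,\sigma)\ge I(z)\ge\frac1{2\|z\|^2}\ge\frac1{2\|v\|^2}.
\label{half}
\end{equation}

(iii) \emph{Arbitrary eigenstates.} Fix $\sigma<\kappa$ by
$\sigma^2/(1-\sigma^2)=\gamma'=\gamma-\eta/6$. This is positive because
$\eta\le\kappa^2$. Normalize $u=|\psi|$ so that $u_0=\max u=1$. Let $n_0=0$, let
$n_{i+1}$ maximize $u$ on $(n_i,\infty)$, and put $v_i=u_{n_i}$. Do the same on the
left. The sequence $v$ is positive and single-peaked. It obeys (\ref{sub}), since
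$v_{i\pm1}\ge u_{n_i\pm1}$.

If there is a first $i\ge0$ with $v_{i+1}<\sigma v_i$, replace $v_{i+l}$ by
$\sigma^lv_i$ for all $l\ge1$. Again do the same on the left. This raises
$v_{i+1}$, and $1/\sigma>x$, so the new $v$ is $\sigma$-admissible. We claim that
\begin{equation}
S(u)\ge S(v),\quad T(u)\ge T(v),\qquad\text{where}\quad
S(u)=\sum u_n^2,\quad T(u)=\sum u_n^2(1-u_n^2).
\label{ST}
\end{equation}
Omitted sites contribute nonnegative terms, so only a replaced tail needs checking.
Let $a_1\ge a_2\ge\dots$ be the values of $u_n^2$ for $n>n_i$, and put
$\tau_k=\sum_{l>k}a_l$. By (\ref{tail}), $\tau_0\ge\gamma'v_i^2$. Applying
(\ref{tail}) at the rightmost of the sites carrying $a_1,\dots,a_k$ gives
$\tau_k\ge\gamma'a_k$, that is, $\tau_k\ge\sigma^2\tau_{k-1}$. Hence
$\tau_k\ge\sum_{l>k}a_l'$ for all $k\ge0$, where $a'_l=\sigma^{2l}v_i^2$. The case
$k=0$ proves the claim for $S$. For $T$, concavity gives
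\[
\sum_l\left[a_l(1-a_l)-a'_l(1-a'_l)\right]\ge\sum_l(1-2a_l)(a_l-a'_l)\ge0 .
\]
The last step is summation by parts: the weights $1-2a_l$ are nondecreasing, and
they are positive because $a_1<\sigma^2$.

Now $I(u)=[S(u)-T(u)]/S(u)^2\le[S(u)-T(v)]/S(u)^2$. The function
$S\mapsto(S-T)/S^2$ has maximum $1/(4T)$ and decreases for $S\ge2T$. If
$S(v)\ge2T(v)$, we get $I(u)\le I(v)$. Otherwise $I(u)\le1/[4T(v)]<1/[2S(v)]$. By
(\ref{single}) and (\ref{half}), in both cases $I(u)\le I_*(x,\sigma)$.

To return from $\sigma$ to $\kappa$, take an optimal $\sigma$-well state $z$ with
$z_0=\max z=1$. Apply the tail replacement above with the factor $\kappa$. The result
$v$ is $\kappa$-admissible, and $v\ge z$ by log-concavity. Moreover
$S(v)-S(z)\le2(\gamma-\gamma')=\eta/3$. Therefore
$I(z)\le(1+\eta/3)^2I(v)\le(1+\eta)I_*$, which proves (\ref{A}).

(iv) \emph{The region below the boundary is filled.} Let $\phi$ be a combination,
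with positive coefficients, of finitely many (at least two) distinct translates of
an optimal $\kappa$-well state. It solves Eq.~(\ref{eig}) with a potential that is,
at each site, a weighted mean of the translated potentials. This potential equals
$W$ outside a finite set. At the leftmost site where it differs from $W$, which we
take as the origin, its value $\bar\omega$ lies in $(0,W)$. One dominant coefficient
makes $I(\phi)$ close to $I_*$, while many distant translates make it small. By
continuity, $I(\phi)$ takes every value in $(0,I_*)$.

Raise the potential at the origin to $W$ and call the resulting operator $h'$. The
positive state $\phi$ was the ground state, and the essential spectrum starts at
$W>\lambda$. Hence $h'-\lambda$ is bounded below by a positive constant. The vector
$g'=(h'-\lambda)^{-1}e_0$ is a multiple of $\phi$, and $W-1/g'_0=\bar\omega$.

Condition $\omega$ to lie within $1/L$ of the potential of $h'$ on $\Lambda=[-L,L]$.
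This event has positive probability. As $L\to\infty$, $\|G_\Lambda\|$ stays bounded
and $G_\Lambda e_0\to g'$ in $\ell^2$. For $n=\pm(L+1)$,
\[
g_n=G(n,L+1)\,G_\Lambda(L,0)+G(n,-L-1)\,G_\Lambda(-L,0),
\]
which tends to zero in conditional probability by (L1). Inside $\Lambda$ we then
have $g=G_\Lambda(e_0+g_{L+1}e_L+g_{-L-1}e_{-L})\to g'$.

On a half-line an $\ell^2$ solution is unique up to a factor. Thus
$\sum_{n>L}g_n^2\le Y(g_L^2+g_{L+1}^2)$, where $Y$ is finite, depends only on
$(\omega_n)_{n>L}$, and has a law independent of $L$. The left tail is treated in the
same way. So $g\to g'$ in $\ell^2$ and $\omega^*\to\bar\omega$, in conditional
probability. With positive probability, therefore, $\cA$ holds and $I(g)$ is as close
to $I(\phi)$ as we wish. This completes the proof of Result A.

\medskip
At large disorder the remaining maximization can be done explicitly. Fix
$x=2\cos\theta\in(0,2)$, and put $N=\lceil\pi/\theta\rceil\ge3$ and
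$D_k=\sin(kN\theta)/\sin(k\theta)$. Then
\begin{equation}
I_{\max}(E)=\frac{3N+4D_1+D_2}{2(N+D_1)^2}+O(1/W).
\label{closed}
\end{equation}
Indeed, the recursion (\ref{well}) is Lipschitz in its parameters and becomes
geometric after a bounded number of steps. So we may set $\kappa=0$ at a cost
$O(\kappa)$. A well state is then one arch of a cosine, sampled at spacing $\theta$
on $N$ or $N-1$ sites. If the sampled angles have mean $\varphi$ and
$y=\cos2\varphi$, then for $N$ sites
\[
I=\frac{3N+4D_1y+D_2(2y^2-1)}{2(N+D_1y)^2},\qquad
\frac{dI}{dy}=-D_1\,\frac{N+2D_1y+\nu(2Ny+D_1)}{(N+D_1y)^3},
\]
where $\nu=-\cos(N\theta)/\cos\theta>0$. Here $-1\le D_1\le0$ and
$2|\varphi|\le\pi-(N-1)\theta\le\pi/3$. Thus $dI/dy\ge0$, and $\varphi=0$ is optimal.

For $N-1$ sites the same formulas hold with $N-1$ in place of $N$. Now $D_1$, $\nu$
and $y$ are all positive, so $I$ is largest at the end of the range of $\varphi$.
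There the arch is an $N$-site arch with one vanishing amplitude. Finally, the
symmetric $N$-site arch has an interior site, so it is of the form (\ref{well}).
This proves (\ref{closed}).

For $0<x<1$ we have $N=3$, and the limiting boundary is
\begin{equation}
\frac{8+x^4}{2(2+x^2)^2}
=I_{\rm two}(x)+\frac{x^2(1-x^2)(8+7x^2+x^4)}{2(2+x^2)^2(1+x^2)^2}.
\label{three}
\end{equation}
The two-site boundary thus fails even as $W\to\infty$. At $x=1/2$ it gives $0.68$,
whereas the distribution extends to $43/54\approx0.80$.

\medskip
{\it Models and results -- The band edge.}
Now let $d\ge1$ and $W>0$ be arbitrary. Let $j$ be the first positive zero of the
Bessel function $J_{d/2-1}$. The ball of radius $j$ in $\mathbb R^d$ has lowest
Dirichlet eigenvalue $1$. Denote its volume by $V$ and its normalized ground state,
extended by zero, by $\chi(r)\propto r^{1-d/2}J_{d/2-1}(r)$. Put
\begin{equation}
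C_d=\int_{\mathbb R^d}\chi^4,\qquad\text{so that}\qquad C_1=\frac3{2\pi},\qquad
C_3=\frac1{\pi^3}\int_0^\pi\frac{\sin^4r}{r^2}\,dr .
\end{equation}

\medskip\noindent
{\bf Result B.} {\it For every $d\ge1$ and $W>0$, as $\lambda=E_B-|E|\to0$,
\begin{equation}
\frac{I_{\max}(E)}{\lambda^{d/2}}\to C_d,\qquad
\frac{\langle I\rangle}{\lambda^{d/2}}\to C_d,\qquad
\PP_\lambda\left(\left|\frac{I}{\lambda^{d/2}}-C_d\right|>\alpha\right)\to0
\quad\text{for all }\alpha>0 .
\label{B}
\end{equation}
For $s>1$ the same holds for the moment $\sum|\psi_n|^{2s}$ of the normalized state,
with scale $\lambda^{d(s-1)/2}$ and constant $\int\chi^{2s}$.}
\medskip

The first two steps of the proof are deterministic. The last two show that typical
states attain the bound.

(i) \emph{Continuum limit.} Let $u=|\psi|$ be normalized, and let $P_t$ be the kernel
of $e^{t\Delta}$, which obeys $P_t\le Ct^{-d/2}$. By (\ref{sub}),
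$e^{\lambda t}e^{t\Delta}u$ is nondecreasing in $t$. Taking $t=1/\lambda$ and using
Jensen's inequality,
\begin{equation}
u_n^2\le e^2\sum_mP_{1/\lambda}(n-m)\,u_m^2\le C\lambda^{d/2}.
\label{heat}
\end{equation}
Let $f_\lambda$ be the step function equal to $\lambda^{-d/4}u_n$ on the cell
$\sqrt\lambda\,(n+[0,1)^d)$, and let $f_\lambda^*$ be its symmetric decreasing
rearrangement. Then
\[
\|f_\lambda\|_2=1,\qquad \int f_\lambda^{2s}=\lambda^{-d(s-1)/2}\sum u_n^{2s},\qquad
f^*_\lambda(r)\le C\min(1,r^{-d/2}).
\]
By Helly's theorem, any sequence of eigenstates with $\lambda\to0$ has a subsequence
along which $f_\lambda^*\to f$ almost everywhere. The convergence also holds in
$L^2_{\rm loc}$ and in $L^{2s}$ for $s>1$, and $\|f\|_2\le1$.

For a lattice function $v\ge0$ let
$\mathcal D(v)=\lambda^{d/2-1}\sum_{\langle mn\rangle}(v_m-v_n)^2$. The multilinear
interpolation of $v$ on the rescaled lattice has Dirichlet integral at most
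$\mathcal D(v)$. Its squared $L^2$ distance from the step function is at most
$C\lambda\mathcal D(v)$. Rearrangement increases neither Dirichlet integrals nor $L^2$
distances~\cite{LL}. Weak lower semicontinuity therefore gives
\[
\int|\nabla\Phi(f)|^2\le\liminf\mathcal D(\Phi(f_\lambda))
\]
for every nondecreasing $1$-Lipschitz $\Phi$ with $\Phi(0)=0$. Such a $\Phi$ satisfies
$[\Phi(a)-\Phi(a')]^2\le(a-a')[\Phi(a)-\Phi(a')]$. Multiplying (\ref{sub}) by
$\Phi(f_\lambda)$ and summing gives
$\mathcal D(\Phi(f_\lambda))\le\int f_\lambda\Phi(f_\lambda)$. The choices $\Phi(t)=t$
and $\Phi(t)=\min\{(t-a)_+,a'-a\}$ now yield
\begin{equation}
\int|\nabla f|^2\le1,\qquad
\int_{a<f<a'}|\nabla f|^2\le(a'-a)\int_{f>a}f\qquad(0<a<a').
\label{level}
\end{equation}

(ii) \emph{Comparison with the ball.} This step adapts the level-set argument of
Talenti and Chiti~\cite{Chiti} for eigenfunctions in the continuum. The radial
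function $f$ is locally absolutely continuous for $r>0$. In (\ref{level}) take
$a=f(r)$ and $a'=f(r')$, apply the Cauchy--Schwarz inequality on $[r',r]$, and let
$r'\uparrow r$. For almost every $r$ this gives
\[
-r^{d-1}f'(r)\le U(r):=\int_0^rf(t)\,t^{d-1}dt .
\]
On $(0,j)$ the function $\chi$ satisfies the corresponding equality,
$-r^{d-1}\chi'=X(r):=\int_0^r\chi\,t^{d-1}dt$. Hence
$(fX-\chi U)'=f'X-\chi'U\ge0$, and so $fX\ge\chi U$. It follows that
$r^{d-1}(f'\chi-f\chi')\ge fX-\chi U\ge0$. Thus $f/\chi$ is nondecreasing on $(0,j)$.

If $f\ne0$, put $\hat f=f/\|f\|_2\ge f$. There is an $r_0$ with $\hat f\le\chi$ for
$r<r_0$ and $\hat f\ge\chi$ for $r>r_0$. Convexity and the monotonicity of $\hat f$
give
\[
\chi^{2s}-\hat f^{2s}\ge s\hat f^{2s-2}(\chi^2-\hat f^2)
\ge s\hat f(r_0)^{2s-2}(\chi^2-\hat f^2).
\]
The right side integrates to zero, so $\int f^{2s}\le\int\chi^{2s}$. In particular,
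\begin{equation}
\limsup_{\lambda\to0}\lambda^{-d/2}I_{\max}\le C_d .
\label{upper}
\end{equation}

We also obtain a criterion for equality. Suppose that along a sequence
\begin{equation}
\psi\ \text{has weight }1-o(1)\text{ on a set of at most }
(V+o(1))\lambda^{-d/2}\text{ sites}.
\label{crit}
\end{equation}
Then every limit $f$ is normalized and vanishes for $r>j$. Since
$\int|\nabla f|^2\le1$, it is the Dirichlet ground state $\chi$. So (\ref{crit})
implies $\int f_\lambda^{2s}\to\int\chi^{2s}$.

(iii) \emph{Cost of the conditioning.} We show that
\begin{equation}
\PP(\cA)\ge\lambda^{(V+o(1))\lambda^{-d/2}} .
\label{lower}
\end{equation}
We tune a level by a common shift of the potentials, as in Wegner's lower bound on
the density of states~\cite{Weg}. Fix $0<\alpha<1/2$. Let $B\subset\Lambda$ be
concentric lattice balls of radii $(1+\alpha)j\lambda^{-1/2}$ and $3j\lambda^{-1/2}$.
For small $\lambda$, the lowest eigenvalue of $-\Delta$ restricted to $B$ is at most
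$(1-\alpha)\lambda$. Put $\delta=\lambda^{d+2}$, and let $\lambda_1$ be the lowest
eigenvalue of $h_\Lambda$. Let $\Omega$ be the event
\[
\omega\ge\alpha\lambda/2\ \text{on }B,\qquad
\omega\ge W/2\ \text{on }\Lambda\setminus B,\qquad
\delta\le\lambda_1-\lambda\le2\delta .
\]

Start from any potential with values in $[\alpha\lambda/2,\alpha\lambda]$ on $B$ and
in $[W/2,W]$ on $\Lambda\setminus B$. Add a constant $t\in[0,2\lambda]$ on $B$. Then
$\lambda_1$ is $1$-Lipschitz in $t$, and moves from at most $\lambda$ to at least
$2\lambda$. So $\Omega$ holds for a set of $t$ of length at least $\delta$. Shifts
preserve volume, and Fubini's theorem gives
\[
\PP(\Omega)\ge\frac\delta{2\lambda}\left(\frac{\alpha\lambda}{2W}\right)^{|B|}2^{-|\Lambda|}
=\lambda^{((1+\alpha)^dV+o(1))\lambda^{-d/2}} .
\]

On $\Omega$ the ground state of $h_\Lambda$ has weight at most $4\lambda/W\le1/2$
outside $B$. Since $G_\Lambda$ is a positive operator, some $n\in B$, determined by
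the potential in $\Lambda$, has
\[
G_\Lambda(n,n)\ge\frac1{4\delta|B|}\ge\frac1{\omega_n}+1 .
\]
We have $|G_\Lambda(m,n)|\le1/\delta$ everywhere. For $m\in\Lambda\setminus B$, the
equation for $G_\Lambda$ bounds $|G_\Lambda(m,n)|$ by $2d/(2d+W/4)$ times its largest
neighboring value. On the boundary of $\Lambda$ it is therefore at most
$\delta^{-1}\exp(-c\lambda^{-1/2})$. The resolvent identity reads
\[
G(n,n)-G_\Lambda(n,n)=\sum G_\Lambda(n,m)\,G(m',k')\,G_\Lambda(k,n),
\]
where $(m,m')$ and $(k,k')$ run over the bonds leaving $\Lambda$. As $m'$ and $k'$ lie
outside $\Lambda$, (L1) applies conditionally on the potential in $\Lambda$. For small
$\lambda$ the sum is thus less than $1$ in modulus, with conditional probability at
least $1/2$. In that case $G(n,n)\ge1/\omega_n$, which implies the event $\cA$
translated to $n$. By translation invariance, $|B|\,\PP(\cA)\ge\PP(\Omega)/2$. Since
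$\alpha$ is arbitrary, (\ref{lower}) follows.

(iv) \emph{Larger wells are too rare.} Let $\psi=g/\|g\|$. On $\cA$ we have
$|g_0|\ge1/W$, so $|\psi_n|\le W|G(n,0)|$. By (L2) and Markov's inequality,
\begin{equation}
\PP\Big(\cA,\ \sum_{|n|>\lambda^{-d}}\psi_n^2>\lambda\Big)
\le\Big(\frac{W^2}\lambda\Big)^{1/4}\sum_{|n|>\lambda^{-d}}\EE|G(n,0)|^{1/2}
\le e^{-c\lambda^{-d}}
\label{far}
\end{equation}
for small $\lambda$.

Put $K=\lfloor\sqrt{\ln(1/\lambda)}\rfloor$, and call a site \emph{low} if
$\omega_n\le K\lambda$. Tile the lattice by cubes of side
$\ell=\lceil\lambda^{-1/2}\rceil$, and keep those that meet $\{|n|\le\lambda^{-d}\}$.
Consider the event that some $K$ of these cubes together contain more than
$(V+\alpha)\lambda^{-d/2}$ low sites. Summing over the choice of cubes and of a subset
of their sites, we bound its probability by
\begin{equation}
(C\lambda^{-d})^{dK}\;2^{K\ell^d}\,(K\lambda/W)^{(V+\alpha)\lambda^{-d/2}}
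=\lambda^{(V+\alpha+o(1))\lambda^{-d/2}} .
\label{rich}
\end{equation}
By (\ref{lower}), both (\ref{far}) and (\ref{rich}) are $o(\PP(\cA))$. With
$\PP_\lambda$-probability tending to one, neither event occurs.

Assume this, and select the $K$ cubes richest in low sites. We claim that their low
sites, at most $(V+\alpha)\lambda^{-d/2}$ in number, carry weight $1-o(1)$. The sites
outside the kept cubes carry at most $\lambda$, and the origin carries $o(1)$ by
(\ref{heat}). The other sites that are not low carry at most $1/K$, because the
potential energy of $\psi$ is at most $\lambda$.

It remains to bound the weight of the set $Z$ of low sites in the unselected kept
cubes. Each of these cubes contains at most $(V+\alpha)\lambda^{-d/2}/K$ of them. We
use (\ref{heat}), with the bound on $P_t$ within distance $r\ell$ and Chebyshev's
inequality beyond it. For any $r\ge1$,
\[
\sum_{n\in Z}\psi_n^2\le e^2\sup_m\sum_{n\in Z}P_{1/\lambda}(n-m)
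\le C\left(\frac{r^d}K+\frac1{r^2}\right).
\]
This tends to zero for $r=K^{1/(d+2)}$, which proves the claim.

Letting $\alpha\to0$ slowly enough with $\lambda$, we find that (\ref{crit}) holds on
events of $\PP_\lambda$-probability $1-o(1)$. This gives the convergence in probability
in (\ref{B}), and for every $s>1$. The rescaled moments are bounded by (\ref{heat}), so
their means converge too. Finally, these states show that the upper bounds of step (ii)
are attained in the limit. Result B is proved.

\medskip
{\it Higher dimensions and summary --}
The two-site curve (\ref{two}) is the same in every dimension. The true boundary is not.

\medskip\noindent
{\bf Result C.} {\it For $d\ge2$, $0<x\le1$ and every $W>0$,
\begin{equation}
I_{\max}(E)\le\frac{1+x^4/(2d)^3}{\left[1+x^2/(2d)\right]^2},
\label{star}
\end{equation}
and $I_{\max}$ tends to the right side as $W\to\infty$ at fixed $x$.}
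\medskip

Normalize $u_0=\max u=1$ and put $S=\sum u_n^2$. If another site has $u_n\ge3/4$, then
$I\le1/S\le16/25$, which is below the right side of (\ref{star}). Otherwise put
\[
a=\frac x{2d}\le\frac14,\qquad S_0=1+2da^2,\qquad
\mu=\frac{1+2da^4}{S_0}\ge\frac45,\qquad F(t)=2\mu t^2-t^4 .
\]
Then $F\ge0$ on $[0,1]$ and $F'(a)\ge0$. For $0\le t\le3/4$,
\[
F(t)-F(a)-F'(a)(t-a)=(t-a)^2(2\mu-t^2-2at-3a^2)\ge0 .
\]
By (\ref{sub}), the amplitudes on the neighbors of the origin add up to at least $2da$.
Hence $\sum_nF(u_n)\ge F(1)+2dF(a)=\mu S_0$. It follows that
$\sum u_n^4\le\mu(2S-S_0)\le\mu S^2/S_0$, which is (\ref{star}).

For sharpness, put amplitude $1$ at the origin and $a$ on its neighbors. Continue this
by the $\ell^2$ solution with $q_n=b$ on all other sites, which has norm $O(1/W)$. Then
$q_0=x$, and $q_n=2d/x+O(1/W)$ on the neighbors. These values lie in $[x,b]$ for large
$W$, and the IPR tends to the right side of (\ref{star}). This proves Result C. For
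$d=1$ the same expression reduces to Eq.~(\ref{three}).

In summary, the empty region of the infinite chain is bounded, to all orders in $1/W$,
by the ground states of single wells. At large disorder the extremal state occupies
$\lceil\pi/\theta\rceil$ sites. This number is three throughout the two-site window and
diverges at the band edge, where Eq.~(\ref{closed}) behaves as $3\sqrt\lambda/(2\pi)$,
in agreement with Result B. One family of states therefore connects the few-site regime
to the Lifshitz tail, a relation asked for in Ref.~\onlinecite{UV}. Near the edge, in
any dimension and at any disorder, typical states have asymptotically the largest IPR
that their energy allows.

We have not obtained a rate of convergence in (\ref{B}). The boundary for $d\ge2$ at
fixed $1<x<2d$ also remains open.

\end{document}
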